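\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\TC}{{\sf TC}}
\DeclareMathOperator{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\zcl}{\mathrm{zcl}}

\begin{document}

\title{Topological complexity of the Klein bottle by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cohen and Vandembroucq that the
Klein bottle, and every closed non-orientable surface of genus $g\geq 2$, has
normalized topological complexity $4$. The proof averages isometries of the real
line and computes one cup product with constant $\Z_2$ coefficients. It applies
equally to connected sums of real projective spaces.
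\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Topological complexity, due to M.~Farber \cite{Far}, counts the continuous rules
needed to steer a system between any two points of its configuration space $X$. A
\textit{motion planner} on $X$ consists of an open cover $U_0,\dots,U_r$ of
$X\times X$ and continuous maps $\sigma_i\colon U_i\to X^I$, the \textit{rules},
which assign to each pair in $U_i$ a path from its first point to its second. The
normalized topological complexity $\TC(X)$ is the least $r$ for which a motion
planner exists.

For a finite connected CW complex $X$, Farber \cite[Theorems 4 and 7]{Far} proved
that
\begin{equation}\label{eq:bounds}
\zcl_{\Z_2}(X)\leq \TC(X)\leq 2\dim(X),
\end{equation}
where $\zcl_{\Z_2}(X)$ is the greatest length of a nonzero product of classes in
$H^*(X\times X;\Z_2)$ which vanish on the diagonal.

For the closed non-orientable surface $N_g$ of genus $g$, these bounds are $3$ and
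$4$. The lower one is attained by the projective plane $N_1$ \cite{FTY}.
A.~Dranishnikov \cite{Dr1,Dr2} proved that the upper one is attained when
$g\geq 4$, and D.~Cohen and L.~Vandembroucq \cite{CV} settled the remaining cases,
among them the Klein bottle $K=N_2$. The purpose of this note is a simpler proof
of their result.

\begin{thm}[\cite{CV}]\label{main}
If $g\geq 2$, then $\TC(N_g)=4$. In particular, $\TC(K)=4$.
\end{thm}

The proof in \cite{CV} evaluates the fourth power of the Costa--Farber class
\cite{CF} on a cycle with $24$ terms in a bar resolution, and detects the result
in the coinvariants of an exterior cube. D.~Davis \cite{Davis} arrived at the same
obstruction simplicially. A shorter proof was found by N.~Iwase, M.~Sakai and
M.~Tsutaya \cite{IST}. They put a cell structure on a fibrewise projective space
of the fibrewise loop space of $K\times K\to K$, and verify that an explicit
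cochain has the top class as its coboundary. Both proofs pass from $K$ to higher
genus by naturality.

Our argument treats all $g\geq 2$ at once, and needs no local coefficients,
resolutions or cochain formulas. We let $\pi_1(N_g)$ act on $\R$ through the
infinite dihedral group $D=\Z_2*\Z_2$. Each rule of a motion planner then supplies
an isometry of $\R$, and we average these isometries. From a planner with four
rules we obtain four real functions which, for cup product reasons, have a common
zero. At that zero, two numbers $u$ and $v$ satisfy $\sin u=\cos v=0$, while an
elementary property of reflections forces $u=v$.

The same reasoning gives a general estimate. A homomorphism $\pi_1(X)\to D$
followed by the two projections $D\to\Z_2$ determines two classes
$a,b\in H^1(X;\Z_2)$.

\begin{thm}\label{general}
Let $X$ be a finite connected CW complex, and let $a,b$ be the classes determined
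by a homomorphism $\pi_1(X)\to D$. If $a^m\neq 0$ and $b^n\neq 0$, where $m\geq 1$
and $n\geq 2$, then $\TC(X)\geq m+n$.
\end{thm}

This contains the later theorem of Cohen and Vandembroucq \cite{CV2} on connected
sums of real projective spaces; see Section~\ref{sec:sums}.

Several ingredients come from earlier work. The passage to $D$, and the splitting
of the obstruction into parts of degrees three and one, are taken from \cite{CV}.
Our part of degree three plays the role of a class of weight three in the sense of
Farber and Grant \cite{FG}; for such classes, see also \cite{IST} and the recent
work of Y.~Minowa \cite{Minowa}. Recording rules by deck transformations is
standard, see \cite{FGLO}. Turning a motion planner into sections of line bundles
goes back to Farber, Tabachnikov and Yuzvinsky \cite{FTY}, and Lemma~\ref{zeros}
is the classical cup-length argument, as in \cite{Schwarz}. What we add is the
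averaging construction in Proposition~\ref{key}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $X$ is a finite connected CW complex, $\wt X$ is its universal cover,
and $G=\pi_1(X)$ acts on $\wt X$ on the left. Cohomology has coefficients in
$\Z_2$, and we identify $H^1(X)$ with $\Hom(G,\Z_2)$. For $c\in H^1(X)$, put
\[
\bar c=c\times 1+1\times c\in H^1(X\times X).
\]
The classes $c\times 1$, $1\times c$ and $\bar c$ send
$(\gamma,\delta)\in G\times G$ to $c(\gamma)$, $c(\delta)$ and
$c(\gamma)+c(\delta)$, respectively.

\subsection{Cup products and common zeros}
We say that a continuous function $F\colon\wt X\to\R$ has \textit{type}
$c\in H^1(X)$ if
\[
F(\gamma p)=(-1)^{c(\gamma)}F(p)\qquad(\gamma\in G,\ p\in\wt X).
\]
We will use this notion, and the next lemma, mainly for the complex $X\times X$.

\begin{lem}\label{zeros}
If $F_1,\dots,F_n$ have types $c_1,\dots,c_n$ and $c_1\cdots c_n\neq 0$ in
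$H^n(X)$, then $F_1,\dots,F_n$ have a common zero.
\end{lem}

\begin{proof}
The set $\{F_k\neq 0\}$ is the preimage of an open set $V_k\subset X$. A loop in
$V_k$ lifts to a path, from some $p$ to some $\gamma p$, along which $F_k$ keeps
its sign, so $c_k(\gamma)=0$. Hence $c_k$ vanishes on $V_k$ and comes from
$H^1(X,V_k)$. If there were no common zero, the $V_k$ would cover $X$, and the
product would come from $H^n(X,X)=0$.
\end{proof}

\subsection{Motion planners and the universal cover}\label{sec:lift}
Fix a motion planner $(U_i,\sigma_i)_{0\leq i\leq r}$ on $X$, in which some $U_i$
may be empty. Choose a partition of unity $\varphi_0,\dots,\varphi_r$ with
$\operatorname{supp}\varphi_i\subset U_i$, and regard the $\varphi_i$ as
$(G\times G)$-invariant functions on $\wt X\times\wt X$. Call $i$ \textit{active}
at $(p,q)$ if $\varphi_i(p,q)>0$.

When $(p,q)\in\wt X\times\wt X$ lies over $U_i$, lift the path given by $\sigma_i$
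so that it starts at $p$. The lift ends at $\ell_i q$ for a unique
$\ell_i=\ell_i(p,q)\in G$. By the homotopy lifting property this endpoint is
continuous in $(p,q)$, so $\ell_i$ is locally constant. The lift starting at
$\gamma p$ ends at $\gamma\ell_iq=(\gamma\ell_i\delta^{-1})\delta q$, and therefore
\begin{equation}\label{eq:ell}
\ell_i(\gamma p,\delta q)=\gamma\,\ell_i(p,q)\,\delta^{-1}
\qquad(\gamma,\delta\in G).
\end{equation}
Any term below which has $\varphi_i$ as a factor is understood to be $0$ at points
not lying over $U_i$; this extension is continuous. For instance, if
$c\in H^1(X)$, then \eqref{eq:ell} shows that
\begin{equation}\label{eq:k}
\varphi_i\cdot(-1)^{c(\ell_i)}\ \text{ has type $\bar c$, and vanishes exactly
where $i$ is not active.}
\end{equation}

\section{Non-orientable surfaces}\label{sec:surfaces}

Write $D=\langle x,z\mid x^2=z^2=1\rangle$, and let $\rho\colon G\to D$ be a
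homomorphism. Let $a,b\in H^1(X)$ be the composites of $\rho$ with the
homomorphisms $D\to\Z_2$ given by
\[
x\mapsto 1,\ z\mapsto 0\qquad\text{and}\qquad x\mapsto 0,\ z\mapsto 1,
\]
respectively. We will deduce Theorem~\ref{main} from Lemma~\ref{zeros} and the
following statement.

\begin{prop}\label{key}
For any motion planner and partition of unity as in Section~\ref{sec:lift}, there
are three functions on $\wt X\times\wt X$, of types $a\times 1$, $1\times b$ and
$\bar a+\bar b$, such that at least four indices are active at each of their
common zeros.
\end{prop}

\subsection{Construction of the three functions}\label{sec:functions}
Let $D$ act on $\R$ by the reflections $x\cdot t=-t$ and $z\cdot t=\pi-t$, and let
$G$ act through $\rho$. Each $\gamma\in G$ acts as an affine map of slope
$(-1)^{a(\gamma)+b(\gamma)}$, and
\begin{equation}\label{eq:trig}
\sin(\gamma\cdot t)=(-1)^{a(\gamma)}\sin t,\qquad
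\cos(\gamma\cdot t)=(-1)^{b(\gamma)}\cos t,
\end{equation}
as one sees by checking on $x$ and $z$.

For $(p,q)\in\wt X\times\wt X$, average the $\ell_i$, and also their inverses, to
obtain two affine maps $\R\to\R$:
\[
A_{p,q}(t)=\sum_i\varphi_i\,(\ell_i\cdot t),\qquad
B_{p,q}(t)=\sum_i\varphi_i\,(\ell_i^{-1}\cdot t).
\]
Here $\varphi_i$ and $\ell_i$ are evaluated at $(p,q)$. Both maps have slope
\[
h(p,q)=\sum_i\varphi_i\,(-1)^{a(\ell_i)+b(\ell_i)},
\]
and $h$ has type $\bar a+\bar b$ by \eqref{eq:k}. Since affine maps preserve convex
combinations, \eqref{eq:ell} gives
\[
A_{\gamma p,\delta q}=\gamma\circ A_{p,q}\circ\delta^{-1},\qquad
B_{\gamma p,\delta q}=\delta\circ B_{p,q}\circ\gamma^{-1}.
\]
Fix a point $o\in\wt X$ and put $f(p)=A_{p,o}(0)$, so that
$f(\gamma p)=\gamma\cdot f(p)$. The continuous functions
\[
u(p,q)=A_{p,q}(f(q)),\qquad v(p,q)=B_{p,q}(f(p))
\]
then satisfy $u(\gamma p,\delta q)=\gamma\cdot u(p,q)$ and
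$v(\gamma p,\delta q)=\delta\cdot v(p,q)$. By \eqref{eq:trig}, $\sin u$ has type
$a\times 1$ and $\cos v$ has type $1\times b$. Our three functions are $\sin u$,
$\cos v$ and $h$.

\subsection{Proof of Proposition \ref{key}}
Suppose that $\sin u=\cos v=h=0$ at a point $(p,q)$ where at most three indices are
active. Since $h=0$, both slopes $\pm1$ occur among the active $\ell_i$. As there
are at most three active indices, one of the slopes occurs exactly once, say for
the index $j$.

Replace $(p,q)$ by $(p,\ell_jq)$. This is again a common zero with the same active
indices, and by \eqref{eq:ell} each $\ell_i$ is replaced by $\ell_i\ell_j^{-1}$. So
we may assume that $\ell_j=1$ and that every other active $\ell_i$ has slope $-1$,
that is, acts as a reflection.

Now every active $\ell_i$ acts on $\R$ as its own inverse, so $A_{p,q}=B_{p,q}$.
This affine map has slope $h=0$, so it is constant, and hence $u=v$ at $(p,q)$. But
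sine and cosine have no common zero. \qed

\subsection{Proof of Theorem \ref{main}}
Let $X=N_g$ with $g\geq 2$, so that
\[
G=\langle s_1,\dots,s_g\mid s_1^2\cdots s_g^2=1\rangle.
\]
Define $\rho\colon G\to D$ by $s_1\mapsto x$, $s_2\mapsto z$, and $s_i\mapsto 1$
for $i>2$. Then $a$ and $b$ are the first two members of the basis of $H^1(N_g)$
dual to $s_1,\dots,s_g$. Thus $a^2=b^2\neq 0$ and $ab=0$
\cite[Example 3.8]{Hatcher}, and $b^3=0$ for dimensional reasons. In
$H^4(N_g\times N_g)$ we get
\[
(a\times 1)(1\times b)(\bar a+\bar b)\,\bar b
=(a^2\times b+a\times b^2)\,\bar b
=a^2\times b^2\neq 0.
\]

Suppose that $N_g$ has a motion planner with four rules, indexed by $0,1,2,3$. The
three functions of Proposition~\ref{key} and the function
$\varphi_3\cdot(-1)^{b(\ell_3)}$ have as their types the four factors of this
product. By Lemma~\ref{zeros}, they have a common zero. There, all four indices are
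active by Proposition~\ref{key}, while the index $3$ is not active by \eqref{eq:k}.
This contradiction shows that $\TC(N_g)\geq 4$, and \eqref{eq:bounds} gives
$\TC(N_g)\leq 4$. \qed

\section{Topological complexity of connected sums}\label{sec:sums}

In higher dimensions, we use \eqref{eq:k} once for each rule beyond the first
three.

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $X$ has a motion planner with rules indexed by $0,\dots,m+n-1$, and
let $f$ be as in Section~\ref{sec:functions}. The functions $\sin f$ and $\cos f$
on $\wt X$ have types $a$ and $b$ and no common zero, so $ab=0$ by
Lemma~\ref{zeros}. It follows that
\[
(a\times 1)(1\times b)(\bar a+\bar b)\,\bar a^{\,m-1}\,\bar b^{\,n-2}
=a^{m+1}\times b^{n-1}+a^m\times b^n.
\]
This class is nonzero, because $a^m\times b^n\neq 0$ and the two terms lie in
different K\"unneth summands.

There are $m+n-3$ indices $i\geq 3$. Form the function \eqref{eq:k} with $c=a$ for
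$m-1$ of them, and with $c=b$ for the other $n-2$. By Lemma~\ref{zeros}, these
functions and the three of Proposition~\ref{key} have a common zero. Only $0,1,2$
can be active there, contrary to Proposition~\ref{key}.
\end{proof}

\begin{cor}\label{sums}
Let $M$ and $M'$ be closed connected smooth manifolds of dimension $n\geq 2$, each
with a class in $H^1(-;\Z_2)$ whose $n$-th power is nonzero. Then
$\TC(M\#M')=2n$.
\end{cor}

\begin{proof}
View the two classes as homomorphisms $\pi_1(M)\to\langle x\rangle$ and
$\pi_1(M')\to\langle z\rangle$. Together with the pinch map $M\#M'\to M\vee M'$,
they define $\rho\colon\pi_1(M\#M')\to D$. The resulting classes $a$ and $b$ are
the pullbacks of the given ones along the collapse maps from $M\#M'$ to $M$ and to
$M'$. These maps have degree $1$ modulo $2$, so $a^n\neq 0$ and $b^n\neq 0$. Now
apply Theorem~\ref{general} and \eqref{eq:bounds}.
\end{proof}

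For $g\geq 2$, take $M=\R P^n$ and let $M'$ be the connected sum of $g-1$ copies of
$\R P^n$, with the class pulled back from one summand. Corollary~\ref{sums} then
recovers the theorem of \cite{CV2} that a connected sum of $g$ copies of $\R P^n$,
$n\geq 2$, has topological complexity $2n$.

\end{document}
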